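# A form-factor-independent sum rule for the weak decays $\Omega_c^0\to\Omega^-(\pi^+,\rho^+,l^+\nu_l)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, within factorization, the integrated width of $\Omega_c^0\to\Omega^-e^+\nu_e$ is a fixed linear combination of the $\Omega^-\pi^+$ and $\Omega^-\pi^+\pi^0$ widths, up to a small remainder. The remainder is small because $m_\pi^2$ and $m_\rho^2$ nearly coincide with the two Gauss–Radau nodes of the semileptonic phase space. We derive it exactly, including the width of the $\rho$. Under an explicit smoothness condition, the eight transition form factors affect $R(\Omega^-e^+\nu_e)=\mathcal B(\Omega^-e^+\nu_e)/\mathcal B(\Omega^-\pi^+)$ by at most 6%. The measured two-pion rate then gives $a_1^2R(\Omega^-e^+\nu_e)=0.89\pm0.07\pm0.02\pm0.05$. This is compatible with the ALICE measurement, whereas the Belle measurement requires $a_1\simeq0.67$ for any such form factors. We also bound the muon-to-electron ratio without using factorization, and obtain upper limits on the absolute branching fractions.

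## I. Introduction

The $\Omega_c^0$ is the only weakly decaying member of the charmed baryon sextet. None of its absolute branching fractions has been measured, and experiments report the ratios

$$R(X)=\frac{\mathcal B(\Omega_c^0\to X)}{\mathcal B(\Omega_c^0\to\Omega^-\pi^+)}.\tag{1}$$

We write $R_e$, $R_\mu$ and $R_{\pi\pi}$ for $X=\Omega^-e^+\nu_e$, $\Omega^-\mu^+\nu_\mu$ and $\Omega^-\pi^+\pi^0$. Belle finds $R_{\pi\pi}=2.00\pm0.17\pm0.11$, dominated by the $\rho^+$ [1], and $R_e=1.98\pm0.13\pm0.08$ [2]. ALICE finds $R_e=1.12\pm0.22\pm0.27$ [3].

The two hadronic modes have no $W$-exchange diagram, so they are described in factorization by the same form factors as the semileptonic modes. These form factors have been studied in quark models [4–7], light-cone sum rules [8], an SU(3) analysis [9] and three-point QCD sum rules (QCDSR) [10]. The predicted semileptonic branching fractions differ by more than an order of magnitude, and no lattice calculation is available [7].

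Taking ratios does not remove the problem. The QCDSR calculation of Shi and Zeng [10] gives $R_e=11.58\pm10.45$, with the error coming from the form factors. Other approaches give 0.71 to 1.35, with errors of about 18% where they are quoted. It has therefore been unclear whether better form factors could reproduce the Belle value.

In this work we eliminate the form factors from $R_e$. We start from Bjorken's relation between a factorized hadronic width and the semileptonic spectrum at one value of $q^2$ [11], and its extension to multi-pion states through $\tau$ data [12]. These relations need the $q^2$ spectrum, which has not been measured for the $\Omega_c^0$. Integrated widths have been compared for $D_s\to\phi$, but with assumed form factor shapes [13].

Our observation is that the $\pi$ and $\rho$ modes sample the $\Omega_c^0\to\Omega^-$ spectrum almost exactly where a Gauss–Radau quadrature would, so that they determine its integral. The quadrature rule and the Peano form of its error are classical [14]. To our knowledge, the resulting sum rule and its error bound are new.

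The sum rule takes $R_{\pi\pi}$ from experiment. It does not determine the individual form factors, and for absolute rates it gives only upper limits.

Section II collects the decay widths. Sections III and IV derive the relations for the electron and muon modes. Section V gives the numerical results and compares them with earlier work, and Section VI is a summary.

## II. Form factors and decay widths

We use the form factor basis of Refs. [5,10]:

$$\langle\Omega(p')|\bar s\gamma^\mu(1-\gamma_5)c|\Omega_c(p)\rangle=\bar u_\alpha(p')\left[\Gamma_V^{\alpha\mu}\gamma_5-\Gamma_A^{\alpha\mu}\right]u(p),$$

$$\Gamma^{\alpha\mu}=\frac{p^\alpha}{M_1}\left(\gamma^\mu F_1+\frac{p^\mu}{M_1}F_2+\frac{p'^\mu}{M_2}F_3\right)+g^{\alpha\mu}F_4 .\tag{2}$$

Here $F_i=f_i$ for $V$, $F_i=g_i$ for $A$, and $M_1,M_2$ are the masses of $\Omega_c,\Omega$. Let $t=q^2$, $M_\pm=M_1\pm M_2$ and $Q_\pm=M_\pm^2-t$. With upper signs for $A$ and lower signs for $V$, the standard helicity amplitudes [4–6] are built from $F_4$ and

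$$
\begin{aligned}
H_T&=F_4-\frac{Q_\mp}{M_1M_2}F_1,\\
H_L&=(M_+M_--t)F_4\pm\frac{Q_\mp M_\pm}{M_1}F_1+\frac{Q_+Q_-}{2M_1}\left(\frac{F_2}{M_1}+\frac{F_3}{M_2}\right),\\
H_S&=F_4\pm\frac{M_\mp}{M_1}F_1+\frac{M_+M_-+t}{2M_1^2}F_2+\frac{M_+M_--t}{2M_1M_2}F_3 .
\end{aligned}\tag{3}
$$

All the widths depend on two non-negative functions, which describe the spin-1 and spin-0 parts of the current:

$$
\begin{aligned}
S_1(t)&=C\sqrt{Q_+Q_-}\sum_{A,V}Q_\pm\left[\frac{H_L^2}{3M_2^2}+2tF_4^2+\frac23\,tH_T^2\right],\\
S_0(t)&=C\sqrt{Q_+Q_-}\,\frac{Q_+Q_-}{3M_2^2}\sum_{A,V}Q_\pm H_S^2,\qquad C=\frac{G_F^2|V_{cs}|^2}{384\pi^3M_1^3}.
\end{aligned}\tag{4}
$$

With $t_-=M_-^2$, the semileptonic width is

$$\Gamma_l=\int_{m_l^2}^{t_-}dt\left(1-\frac{m_l^2}{t}\right)^2\left[\left(1+\frac{m_l^2}{2t}\right)S_1+\frac{3m_l^2}{2t}S_0\right].\tag{5}$$

We neglect the electron mass. The factorized hadronic widths are [11,12]

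$$\Gamma_\pi=6\pi^2|V_{ud}|^2a_\pi^2f_\pi^2\,S_0(m_\pi^2),\qquad \Gamma_{\pi\pi}=|V_{ud}|^2a_\rho^2\int_0^{t_-}dt\,v(t)\,S_1(t).\tag{6}$$

Here $v=\beta_\pi^3|F_\pi|^2/4$ above the two-pion threshold and $v=0$ below it, with $\beta_\pi$ the pion velocity in the two-pion frame. The second formula follows by comparing the tensors of the pion pair and of a massless lepton pair. After phase space integration both are proportional to $q^\mu q^\nu-tg^{\mu\nu}$, with coefficients $\beta_\pi^3|F_\pi|^2/12\pi$ and $1/3\pi$.

A narrow $\rho$ corresponds to $v=6\pi^2f_\rho^2\,\delta(t-m_\rho^2)$. Naive factorization has $a_\pi=a_\rho=a_1=c_1+c_2/N_c$. We keep the two constants separate, and absorb short-distance electroweak corrections into them.

Now set $x=t/t_-$. Since $Q_-=t_-(1-x)$, Eq. (4) takes the form

$$S_1=\sqrt{1-x}\;U(x),\qquad S_0=(1-x)^{3/2}\,Y(x).\tag{7}$$

The functions $U$ and $Y$ are smooth on $[0,1]$, because $Q_+>0$ and the form factors have no singularity in the decay region. At $t=0$, Eq. (3) gives $H_L=M_+M_-H_S$, and also $Q_+Q_-=M_+^2M_-^2$. Hence

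$$Y(0)=U(0).\tag{8}$$

We describe the shapes of $U$ and $Y$ by the dimensionless quantities

$$\eta_n=\frac{\max_{[0,1]}|U^{(n)}|}{\bar U},\qquad \sigma(x)=\frac{Y(x)-Y(0)}{x\,Y(0)},\tag{9}$$

where $\bar U=\frac32\int_0^1\sqrt{1-x}\,U\,dx$ is the mean of $U$ over phase space. In this notation $\Gamma_e=\frac23t_-\bar U$.

## III. Electron mode calculation

The two-pion width defines an average over $x$:

$$\langle f\rangle=\frac1Z\int_0^{t_-}dt\,v(t)\sqrt{1-x}\,f(x),\qquad Z=\int_0^{t_-}dt\,v(t)\sqrt{1-x}.\tag{10}$$

By Eqs. (6)–(9), the hadronic widths measure $U(0)$ and $\langle U\rangle$:

$$\Gamma_\pi=6\pi^2|V_{ud}|^2a_\pi^2f_\pi^2X_\pi\,U(0),\qquad \Gamma_{\pi\pi}=|V_{ud}|^2a_\rho^2Z\,\langle U\rangle .\tag{11}$$

The pion mass enters through

$$X_\pi=(1-x_\pi)^{3/2}\left[1+x_\pi\sigma(x_\pi)\right],\qquad x_\pi=m_\pi^2/t_- .\tag{12}$$

We approximate the phase space integral by a combination of these two quantities. The error is the linear functional

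$$L[f]=\int_0^1\sqrt{1-x}\,f\,dx-w_0f(0)-w_1\langle f\rangle,\qquad w_1=\frac{4}{15\langle x\rangle},\quad w_0=\frac23-w_1 .\tag{13}$$

The weights are chosen so that $L[1]=L[x]=0$. Setting $f=U$ and using Eq. (11), we obtain the sum rule

$$\boxed{\;(1-\delta)\,\Gamma_e=\frac{c_\pi}{X_\pi}\,\frac{\Gamma_\pi}{a_\pi^2}+c_{\pi\pi}\,\frac{\Gamma_{\pi\pi}}{a_\rho^2}\;}\tag{14}$$

with

$$c_\pi=\frac{w_0t_-}{6\pi^2|V_{ud}|^2f_\pi^2},\qquad c_{\pi\pi}=\frac{w_1t_-}{|V_{ud}|^2Z},\qquad \delta=\frac{3L[U]}{2\bar U}.\tag{15}$$

Given Eq. (6), this is an identity. The coefficients $c_\pi$ and $c_{\pi\pi}$ contain no baryon form factor, and $\delta$ vanishes whenever $U$ is linear, whatever its slope.

The quadratic term also nearly cancels. For a narrow $\rho$ at $x_\rho=m_\rho^2/t_-$,

$$L[x^2]=\frac{4}{15}\left(\frac47-x_\rho\right).\tag{16}$$

The point $x=4/7$ is the free node of the two-point Gauss–Radau rule for the weight $\sqrt{1-x}$. For $\Omega_c^0\to\Omega^-$ it lies at

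$$\tfrac47(M_1-M_2)^2=0.598\ \text{GeV}^2,\qquad\text{while}\qquad m_\rho^2=0.601\ \text{GeV}^2.\tag{17}$$

This coincidence of masses makes the sum rule accurate.

We now bound $\delta$ for the physical line shape. Insert Taylor's formula

$$U(x)=U(0)+xU'(0)+\int_0^1(x-s)_+\,U''(s)\,ds$$

into Eq. (13), where $(y)_+=\max(y,0)$. The first two terms drop out, leaving

$$L[U]=\int_0^1K(s)\,U''(s)\,ds,\qquad K(s)=\frac4{15}(1-s)^{5/2}-w_1\langle(x-s)_+\rangle .\tag{18}$$

The kernel satisfies $K(0)=K(1)=K'(1)=0$ and $K'(0)=-w_0$. Its second derivative is

$$K''(s)=\sqrt{1-s}\left[1-\frac{v(t_-s)}{v_*}\right],\qquad v_*=\frac{Z}{w_1t_-}.\tag{19}$$

The line shape used in Section V has $w_0>0$ and $v(t_-)<v_*$, and it crosses $v_*$ exactly twice, once on each side of the $\rho$ peak. Thus $K$ is negative near $s=0$ and positive near $s=1$.

Suppose that $K$ had two zeros inside $(0,1)$. By Rolle's theorem, $K'$ would have three interior zeros in addition to the one at $s=1$. Then $K''$ would have three interior zeros, which contradicts Eq. (19). Therefore $K$ changes sign at a single point $x_0$, and $(s-x_0)K(s)\ge0$ on $[0,1]$.

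In Eq. (18), write $U''(s)=U''(x_0)+[U''(s)-U''(x_0)]$. The bracket is at most $|s-x_0|\,\eta_3\bar U$ in modulus. The two integrals we need follow from Eq. (18) itself:

$$\int_0^1K\,ds=\frac12L[x^2],\qquad \int_0^1|K|\,|s-x_0|\,ds=\frac16L[(x-x_0)^3].$$

We arrive at

$$|\delta|\le\frac34\left|L[x^2]\right|\eta_2+\frac14\left(L[x^3]-3x_0L[x^2]\right)\eta_3 .\tag{20}$$

This inequality holds for arbitrary form factors. It uses no pole ansatz, heavy quark limit or quark-hadron duality.

## IV. Muon mode calculation

The muon mode can be related to the electron mode without factorization. Let $\epsilon=m_\mu^2/t_-$ and

$$k_1=1-\theta(x-\epsilon)\left(1-\frac\epsilon x\right)^2\left(1+\frac{\epsilon}{2x}\right),\qquad k_0=\theta(x-\epsilon)\,\frac{3\epsilon}{2x}\left(1-\frac\epsilon x\right)^2 .\tag{21}$$

Write $U=U(0)+xG(x)$ and, by Eq. (8), $Y=U(0)[1+x\sigma(x)]$. Equation (5) then gives

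$$\frac{\Gamma_e-\Gamma_\mu}{t_-}=\int_0^1dx\,(k_1S_1-k_0S_0)=U(0)\,(A_0-A_2\bar\sigma)+A_1G_k .\tag{22}$$

Here $G_k$ is the average of $G$ with weight $k_1x\sqrt{1-x}$, and $\bar\sigma$ is the average of $\sigma$ with weight $k_0x(1-x)^{3/2}$. Both weights are non-negative. With $\ell=\ln(4/\epsilon)$, and up to terms of order $\epsilon^3\ell$,

$$
\begin{aligned}
A_0&=\int_0^1\left[k_1-(1-x)k_0\right]\sqrt{1-x}\,dx=4\epsilon-\left(\tfrac92\ell-\tfrac{21}4\right)\epsilon^2,\\
A_1&=\int_0^1k_1x\sqrt{1-x}\,dx=\epsilon-\tfrac32\epsilon^2,\\
A_2&=\int_0^1k_0x(1-x)^{3/2}dx=\tfrac35\epsilon-(3\ell-8)\,\epsilon^2 .
\end{aligned}\tag{23}
$$

The terms of order $\epsilon\ln\epsilon$ cancel because of Eq. (8).

Let $G_e$ be the average of $G$ with weight $x\sqrt{1-x}$. The definition of $\bar U$ fixes it to be $G_e=\frac52[\bar U-U(0)]$.

Since $k_1$ is non-increasing, the cumulative distribution of the weight defining $G_k$ lies everywhere above the one defining $G_e$. The area between the two distributions is therefore the difference of their means, $4/7-x_k$, where $x_k=2\epsilon/(5A_1)$ to the same accuracy.

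Moreover, $G(x)=\int_0^1U'(sx)\,ds$ implies $|G'|\le\eta_2\bar U/2$. An integration by parts then gives

$$|G_k-G_e|\le\tfrac12\left(\tfrac47-x_k\right)\eta_2\bar U .\tag{24}$$

Dividing Eq. (22) by $\Gamma_e/t_-=\frac23\bar U$ and setting $r=U(0)/\bar U$, we obtain

$$1-\frac{\Gamma_\mu}{\Gamma_e}=\frac{15}{4}A_1+\frac32\left(A_0-\frac52A_1-A_2\bar\sigma\right)r+\delta_\mu,\qquad |\delta_\mu|\le\frac34A_1\left(\frac47-x_k\right)\eta_2 .\tag{25}$$

## V. Numerical results

We use $M_1=2.6953$ GeV, $M_2=1.67245$ GeV, $f_\pi=0.1302$ GeV and $|V_{ud}|^2=0.948$ [15]. Then $t_-=1.0462\ \text{GeV}^2$, $x_\pi=0.0186$ and $\epsilon=0.01067$.

For the two-pion line shape we take the CLEO fit to $\tau\to\pi\pi^0\nu_\tau$ [16], which has the Kühn–Santamaria form [17]:

$$v=N\beta_\pi^3\left|B_\rho-0.108\,B_{\rho'}\right|^2,\qquad B=\frac{m^2}{m^2-t-i\,(\Gamma/m)\,t\,\beta_\pi^3(t)/\beta_\pi^3(m^2)}.\tag{26}$$

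Here $(m,\Gamma)=(0.7749,0.1490)$ GeV for the $\rho$ and $(1.364,0.400)$ GeV for the $\rho'$, and $\beta_\pi^2=1-0.0754\ \text{GeV}^2/t$. The normalization follows from

$$\frac{\mathcal B(\tau\to\pi\pi^0\nu)}{\mathcal B(\tau\to e\nu\bar\nu)}=\frac{25.49}{17.82}=2|V_{ud}|^2S_{\rm EW}\int_0^1dz\,(1-z)^2(1+2z)\,v(m_\tau^2z),\tag{27}$$

with $S_{\rm EW}=1.02$. This gives $N=0.3685$. It corresponds to a normalization parameter $|F_\pi(0)|^2=1.17$, in agreement with the value $1.16\pm0.02$ of the CLEO fit.

We evaluate Eq. (10) by the trapezoidal rule in the variable $\sqrt{1-x}$:

$$Z\langle f\rangle=\frac{t_-}{4000}\sum_{k=1}^{19}k^2v_k\,f(x_k),\qquad x_k=1-\frac{k^2}{400}.\tag{28}$$

The values $v_k$ are listed in Table I, so that the sums can be repeated by hand. Doubling the step changes $Z$ by 0.3% and $Z\langle x\rangle$ by 0.2%.

**Table I.** The spectral function $v_k=v(t_-x_k)$ at the grid points of Eq. (28).

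| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $v_k$ | 0.632 | 0.649 | 0.677 | 0.722 | 0.787 | 0.881 | 1.018 | 1.227 | 1.558 | 2.121 |

| $k$ | 11 | 12 | 13 | 14 | 15 | 16 | 17 | 18 | 19 |
|---|---|---|---|---|---|---|---|---|---|
| $v_k$ | 3.162 | 5.172 | 7.995 | 7.045 | 3.480 | 1.581 | 0.752 | 0.339 | 0.058 |

The results are

$$
\begin{gathered}
Z=1.552\ \text{GeV}^2,\quad\langle x\rangle=0.5454,\quad\langle x^2\rangle=0.3169,\quad\langle x^3\rangle=0.1940,\\
w_0=0.1777,\quad w_1=0.4890,\quad L[x^2]=-0.0026,\quad L[x^3]=0.0067 .
\end{gathered}\tag{29}
$$

Thus $v_*=3.03$, and the single-peaked function $v$ has the properties used in Section III. The kernel changes sign at $x_0=0.42$. Equations (15) and (20) become

$$c_\pi=0.195,\qquad c_{\pi\pi}=0.348,\qquad |\delta|\le0.0020\,\eta_2+0.0025\,\eta_3 .\tag{30}$$

We assign an estimated uncertainty of 2% to the two coefficients for the line shape and its normalization.

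To turn Eq. (30) into an error bar, we assume

$$\eta_2\le7,\qquad\eta_3\le14,\qquad-1\le\sigma(x)\le2 .\tag{31}$$

These conditions give $|\delta|\le4.9\%$ and $X_\pi=0.981\pm0.027$. They are not derived from QCD, but they are loose, as the following examples show.

- If only $g_4$ is kept, with a single pole at 2.46 GeV, then $(\eta_2,\eta_3)=(0.9,0.8)$.
- If $g_4$ instead has a double pole at 2.112 GeV, then $(\eta_2,\eta_3)=(6.5,12.8)$. The actual remainder is only $\delta=0.5\%$.
- An axial $H_S$ with a single $D_s$ pole gives $0.40\le\sigma\le0.63$.

Table II gives the actual remainder for the four kinematic structures in Eq. (4). For any sum of such terms, $\delta$ is the rate-weighted mean of the entries. It can exceed 5% only if the transverse vector term dominates the rate, and that term vanishes at both ends of the spectrum.

**Table II.** The remainder $\delta$ in percent for $U=\kappa(x)\,(1-t/m_{D_s^*}^2)^{-n}$. The columns $n=2,4,6$ correspond to single, double and triple poles in the amplitudes.

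| Contribution | $\kappa(x)$ | $n=-2$ | $n=0$ | $n=2$ | $n=4$ | $n=6$ |
|---|---|---|---|---|---|---|
| axial, longitudinal | $1$ | 0.0 | 0 | 0.0 | 0.3 | 0.9 |
| axial, transverse | $x$ | 0.8 | 0 | 0.3 | 1.5 | 3.6 |
| vector, longitudinal | $1-x$ | −0.5 | 0 | −0.1 | −0.9 | −2.0 |
| vector, transverse | $x(1-x)$ | 7.2 | 2.3 | −2.1 | −5.7 | −8.5 |

Published calculations treat the $\rho$ as narrow. With $f_\rho=0.216$ GeV, Eq. (14) then reads $a_1^2\mathcal B_e\simeq0.227\,\mathcal B_\pi+0.284\,\mathcal B_\rho$. The hadronic results of Ref. [10], where $a_1=1.09$, imply $\mathcal B_e=1.77\%$, against 1.82% obtained there by integration. Those of Ref. [6], where $a_1=1.257$, imply 3.8%, against $(4.06\pm0.48)\%$. The latter difference lies within the quoted error, although it is larger than Table II would suggest.

With the physical line shape, the sum rule is

$$(1-\delta)\,R_e=\frac{0.199\pm0.006}{a_\pi^2}+\frac{0.348\,R_{\pi\pi}}{a_\rho^2}.\tag{32}$$

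For $a_\pi=a_\rho=a_1$ and $R_{\pi\pi}=2.00\pm0.20$, this gives our main numerical result:

$$a_1^2R_e=0.89\pm0.07_{\rm exp}\pm0.02_{\rm line\ shape}\pm0.05_{\rm FF}.\tag{33}$$

The last error covers all form factors that obey Eq. (31).

To estimate $a_1$ from data, we apply the same sum rule to $D_s^+\to\phi$. This transition involves the same quark process and also obeys Eqs. (6)–(8). For $t_-=0.9004\ \text{GeV}^2$ we find $Z=1.341\ \text{GeV}^2$ and $\langle x\rangle=0.611$, so that

$$(1-\delta)\,\mathcal B(\phi e^+\nu_e)=0.223\,\frac{\mathcal B(\phi\pi^+)}{a_\pi^2}+0.309\,\frac{\mathcal B(\phi\rho^+)}{a_\rho^2}.\tag{34}$$

Here the remainder can be evaluated. We use the measured form factor ratios $r_V\simeq1.80$ and $r_2\simeq0.84$ [15], with vector and axial pole masses of 2.1 and 2.5 GeV. They give $U/U(0)=1.82,\ 2.61,\ 3.36$ at $x=\frac13,\frac23,1$. This is nearly linear, and $\delta$ is about 0.1%.

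The three branching fractions in Eq. (34) are $(2.34\pm0.12)\%$, $(4.5\pm0.4)\%$ and $(5.59\pm0.34)\%$ [15]. A common coefficient must then be $a_1=1.08\pm0.04$, close to the naive value 1.09.

This agreement hides sizeable corrections to factorization. With the measured form factors, the two $D_s$ modes separately give $a_\pi\simeq1.56$ and $a_\rho\simeq0.95$. Using these values in Eq. (32) gives $R_e=0.86$, whereas $a_1=1.08$ gives 0.77. We add this shift in quadrature to the error from $a_1$ and obtain

$$R_e=0.77\pm0.06_{\rm exp}\pm0.05_{\rm FF}\pm0.11_{a_1}.\tag{35}$$

The line shape error largely cancels between the two transitions. The last error is only an estimate, since it assumes similar nonfactorizable effects in the meson and the baryon.

For the muon mode, Eq. (23) gives $(A_0,A_1,A_2)=(3.771,\,0.984,\,0.496)\,\epsilon$, and the mean in Eq. (24) is $x_k=0.406$. Equation (25) becomes

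$$\frac{\Gamma_\mu}{\Gamma_e}=0.9606-(0.0210-0.0079\,\bar\sigma)\,r\pm0.0013\,\eta_2 .\tag{36}$$

The hadronic data give $r\simeq0.84$ if $a_\pi=a_\rho$, but little depends on this value. For every $0\le r\le1$, Eq. (31) implies

$$0.922\le\Gamma_\mu/\Gamma_e\le0.970 .\tag{37}$$

Table III compares these results with the literature. Our form factor error on $R_e$ is 6%, against 90% in QCDSR and about 18% in the quark models. It also covers a whole class of form factors, whereas the earlier errors come from varying parameters within one approach.

**Table III.** Ratios of branching fractions. Our errors on $R_e$ and $R_\mu$ are combined in quadrature.

| | $R_e$ | $R_\mu$ | $R_e/R_\mu$ |
|---|---|---|---|
| This work | $0.77\pm0.13$ | $0.72\pm0.13$ | $1.06\pm0.03$ |
| QCDSR [10] | $11.58\pm10.45$ | $11.17\pm9.98$ | $1.037\pm0.80$ |
| Nonrelativistic quark model [6] | $1.18\pm0.22$ | $1.11\pm0.20$ | $1.07\pm0.18$ |
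| Light-front quark model [5] | $1.1\pm0.2$ | 1.06 | 1.08 |
| Relativistic quark model [7] | | | 1.045 |
| Light-cone sum rules [8] | 0.71 | 0.68 | 1.04 |
| SU(3) analysis [9] | 1.35 | | |
| Belle [2] | $1.98\pm0.15$ | $1.94\pm0.21$ | $1.02\pm0.10$ |
| ALICE [3] | $1.12\pm0.35$ | | |

Equation (35) agrees with ALICE within one standard deviation, and lies a factor of 2.6 below Belle. Smooth form factors cannot remove this discrepancy. At $a_1=1.08$, the Belle value would require either $\delta\simeq0.6$, twelve times our bound, or $R_{\pi\pi}\simeq6$. If both Belle measurements are correct, Eq. (32) implies

$$\min(|a_\pi|,|a_\rho|)\le0.67\pm0.04_{\rm exp}\pm0.02_{\rm FF}.\tag{38}$$

This would be a large violation of factorization in modes that have no $W$ exchange.

Finally, the sum rule limits the absolute rates. Besides $\Omega^-\pi^+\pi^0$, Ref. [1] measures $R=0.32$, 0.68, 1.20, 2.12, 1.64 and 1.72 for $\Omega^-\pi^+\pi^-\pi^+$, $\Xi^-K^-\pi^+\pi^+$, $\Xi^0K^-\pi^+$, $\Xi^-\bar K^0\pi^+$, $\Xi^0\bar K^0$ and $\Lambda\bar K^0\bar K^0$. These seven modes, the benchmark mode and our two semileptonic ratios add up to $12.2\pm0.7$, treating the measurements as uncorrelated. Since the branching fractions cannot sum to more than one,

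$$
\begin{gathered}
\mathcal B(\Omega^-\pi^+)\le(8.2\pm0.5)\%,\qquad \mathcal B(\Omega^-\pi^+\pi^0)\le(16.4\pm1.5)\%,\\
\mathcal B(\Omega^-e^+\nu_e)\le(6.3\pm1.0)\% .
\end{gathered}\tag{39}
$$

Under the assumptions of Eq. (35), the recent prediction $\mathcal B(\Omega^-e^+\nu_e)=6.76\%$ [7] would leave almost no room for unobserved decay modes.

## VI. Summary

We have derived a sum rule, Eq. (14), that expresses the $\Omega_c^0\to\Omega^-e^+\nu_e$ width through the $\Omega^-\pi^+$ and $\Omega^-\pi^+\pi^0$ widths in factorization. The form factors enter only through a pion mass correction and a remainder bounded by Eq. (20). Under the smoothness conditions of Eq. (31), their total effect on $R_e$ is at most 6%.

With $a_1$ estimated from $D_s^+\to\phi$ decays, we find $R_e=0.77\pm0.13$ and $R_\mu=0.72\pm0.13$. The largest uncertainty now comes from corrections to factorization. The result $R_e/R_\mu=1.06\pm0.03$ does not use factorization.

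The Belle values of $R_e$ and $R_{\pi\pi}$ cannot both be reproduced with $a_1$ near one by any form factors in this class. New measurements of these two ratios would therefore test factorization in a charmed baryon directly.
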